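\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Xx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tT}{\widetilde T}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Critical values, recurrence and cut loci of solutions\\
to Hamilton-Jacobi equations with smooth potentials}
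\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the critical Hamilton-Jacobi equation of a mechanical system on the flat torus $\T^d$. The known description of the recurrent dynamics of its generalized gradient flow rests on a Morse-Sard property of the solution, which is available for $d\leqslant3$. We prove that this range is optimal: for every $d\geqslant4$ there is a $C^\infty$ potential for which \emph{every} value of the solution is critical. For $d\geqslant5$ we construct a $C^\infty$ potential whose gradient flow has chain recurrent points that are not critical. For every $d\geqslant2$ we construct one whose cut locus is not countably rectifiable. All these potentials have a single maximum point, so that the solution is unique up to a constant. The main tool is a method for writing the dynamics of a diffeomorphism into the wave front that leaves an infinitely degenerate maximum.
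\end{abstract}

\noindent\textbf{Keywords:} Hamilton-Jacobi equations; Weak KAM theory; Generalized gradient flow; Morse-Sard property; Chain recurrence; Cut locus.

\smallskip
\noindent\textbf{MSC Classification:} 35F21, 37J51, 49L25, 37B20, 58K05.

\section{Introduction}

Singularities of viscosity solutions travel along generalized characteristics, and a good deal is now known about this motion and about the sets on which it takes place (see, e.g., \cite{AC,ACNS,CCF,CCHW,CCHWei} and the survey \cite{CH}). Consider the critical equation of a mechanical system,
\begin{equation}\label{HJ}
\frac12|Du(x)|^2+V(x)=0\qquad(x\in\T^d),\qquad \max_{\T^d}V=0 .
\end{equation}
Here the generalized characteristics form a semi-flow, the generalized gradient flow of $u$. Its equilibria are the points of $\Crit(u)=\{x:0\in D^+u(x)\}$. Albano, Cannarsa, Cheng and Mendico \cite{ACCM} proved that this flow preserves the singular set, and that every trajectory spends a fraction of its time tending to one near $\Crit(u)$.

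One would like to know that the flow is gradient-like in the sense of Conley: nothing outside $\Crit(u)$ should be recurrent, even when small errors are allowed. Cannarsa, Chen and Cheng \cite[Theorem~2.5]{CCC} obtained this under the Morse-Sard condition
\begin{equation}\label{R}
\text{the set }\R\setminus u(\Crit(u))\text{ of regular values is dense in }\R. \tag{R}
\end{equation}
By results of Rifford \cite{R08}, condition \eqref{R} holds for $d=2$, and for $d=3$ if $V\in C^4$. These are the dimensions recorded in \cite{CCC,ACCM}. To our knowledge, neither \eqref{R} nor its dynamical consequence had been decided for smooth potentials in higher dimension.

The available evidence suggests that smooth data behave well. For $V\in C^\infty$, the critical points at which $u$ is differentiable contribute a null set of values, by \cite{FFR} (see also \cite{So}). If $V$ has a single nondegenerate maximum, then away from it $u$ is, up to a constant, a Riemannian distance from a smooth sphere. In that case the critical values form a null set in every dimension \cite{R04}, and the cut locus has finite $\HH^{d-1}$ measure \cite{IT,LN}. The counterexamples we know of use rough data. Ferry \cite{Fe} found a closed subset of $\R^4$ whose distance function has an interval of critical values, and Itoh and Sabau \cite{IS} found metrics of finite smoothness with fractal cut loci. Equation \eqref{HJ} has no boundary on which such a set could be placed.

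We show that a $C^\infty$ potential can produce this kind of roughness on its own. More precisely, we construct potentials $V\in C^\infty(\T^d)$, each with a single maximum point, with the following properties.
\begin{enumerate}
\item For $d\geqslant4$, \emph{every value of $u$ is critical} (Theorem~\ref{t:sard}). Thus \eqref{R} holds for all smooth potentials exactly when $d\leqslant3$.
\item For $d\geqslant5$, the generalized gradient flow has \emph{chain recurrent points outside $\Crit(u)$}, and errors tending to zero can prevent a trajectory from approaching $\Crit(u)$ (Theorem~\ref{t:conley}).
\item For $d\geqslant2$, the \emph{cut locus is not $\sigma$-finite for $\HH^{d-1}$} (Theorem~\ref{t:cut}).
\end{enumerate}
Our potentials are flat at their maximum. We do not decide the real-analytic case, nor statement~2 for $d=4$.

The idea behind the first two results is the following. An inversion turns a cusp ending at the maximum into an infinite cylinder. In this cylinder we place a periodic medium of exponentially decaying strength, each period of which applies the same diffeomorphism $T$ to the rays and delays them slightly. The potential is smooth because each period has the same finite complexity. The outgoing front, however, records all the iterates of $T$. Several classical ideas enter: the deflection of geodesic fields by Gluck and Singer \cite{GS}, Smale's horseshoe, Whitney's arc \cite{Wh}, sums of Cantor sets of critical values \cite{Gr}, and Ferry's use of two opposite fronts.

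The paper is organized as follows. Section~\ref{s:prelim} collects preliminaries and explains the role of \eqref{R} in the long-time behavior. Section~\ref{s:channel} transfers media from the cylinder to the torus. Section~\ref{s:fronts} contains the main construction (Proposition~\ref{p:front}). The three theorems are proved in Sections~\ref{s:sard}, \ref{s:conley} and~\ref{s:cut}.

\section{Gradient flows and minimizing curves}\label{s:prelim}

Let $u$ be a semiconcave function on $\T^d=\R^d/\Z^d$. Its superdifferential $D^+u$ is upper semi-continuous, with nonempty compact convex values, and the one-sided derivative of $u$ at $x$ in a direction $v$ equals $\min_{p\in D^+u(x)}p\cdot v$ (see \cite{CS}). We write $p_0(x)$ for the element of least norm of $D^+u(x)$, and $\Sing(u)$ for the set where $u$ is not differentiable. The inclusion $\dot\Xx\in D^+u(\Xx)$ has a unique forward solution $\Xx_u(\cdot,x)$ from each point $x$.

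\begin{definition}
A point $x$ is \emph{chain recurrent} if for all $\eps,t_*>0$ there are points $x=x_0,x_1,\dots,x_k=x$, with $k\geqslant1$, and times $t_i\geqslant t_*$ such that $\dist(\Xx_u(t_i,x_i),x_{i+1})<\eps$ for $i<k$. The \emph{defect} of a Lipschitz curve $\Xx:[0,\infty)\to\T^d$ is the function $e(t)=\dist\big(\dot\Xx(t),D^+u(\Xx(t))\big)$, defined almost everywhere.
\end{definition}

The next statement is a Lyapunov argument of a familiar kind (compare \cite{BHS}).

\begin{proposition}\label{p:attr}
Let $\Xx$ be a Lipschitz curve with defect $e$. Then $\dist(\Xx(t),\Crit(u))\to0$ as $t\to\infty$ in each of the following cases:
\begin{itemize}
\item[$(a)$] $e\in L^2(0,\infty)$;
\item[$(b)$] $e(t)\to0$ and $u$ satisfies \eqref{R}.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose $\Xx$ and $u\circ\Xx$ are differentiable at $t$. Comparing left and right derivatives gives $(u\circ\Xx)'=p\cdot\dot\Xx$ for all $p\in D^+u(\Xx)$. Taking the $p$ nearest to $\dot\Xx$, we obtain
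\begin{equation}\label{e:lyap}
(u\circ\Xx)'\geqslant\tfrac12|p_0(\Xx)|^2-\tfrac12e^2\qquad\text{a.e.}
\end{equation}
The function $|p_0|$ is bounded away from zero outside any neighbourhood of $\Crit(u)$, and $\Xx$ is Lipschitz. So it suffices to prove that $\int_t^{t+1}|p_0(\Xx)|^2\to0$. In case $(a)$ this follows by integrating \eqref{e:lyap} over $(0,\infty)$. In case $(b)$, \eqref{e:lyap} shows that, at large times, $u\circ\Xx$ can cross a given regular value only upwards. By \eqref{R}, $u\circ\Xx$ has a limit, and we integrate \eqref{e:lyap} over $(t,t+1)$.
\end{proof}

\begin{remark}
By $(a)$, exact trajectories always approach $\Crit(u)$. What depends on \eqref{R} is the stability of this behavior.
\end{remark}

\subsection{Potentials with a single maximum}

Let $o$ be the origin of $\T^d$, and let $\VV$ be the class of all $V\in C^\infty(\T^d)$ with $V(o)=0$ and $V<0$ elsewhere. For $V\in\VV$, the \emph{Jacobi length} of a curve is $\ell_V(\gamma)=\int\sqrt{-2V(\gamma)}\,|\dot\gamma|$. The Aubry set is $\{o\}$, so \eqref{HJ} has a unique viscosity solution with $u(o)=0$. It is the Jacobi distance from $o$, and it is semiconcave (see \cite{FS,CS}). From now on $u$ denotes this solution.

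A curve is \emph{minimizing} if the increment of $u$ along it equals its Jacobi length. Away from $o$, such curves are geodesics of the Jacobi metric; up to parametrization they are the calibrated curves of weak KAM theory. The \emph{cut locus} $\Cut(u)$ is the set of points $x\ne o$ from which no nonconstant minimizing curve starts.

\begin{lemma}\label{l:basic}
Let $V\in\VV$.
\begin{itemize}
\item[$(a)$] If $w$ is Lipschitz, $w(o)=0$ and $|Dw|^2\leqslant-2V$ a.e., then $w\leqslant u$.
\item[$(b)$] If a minimizing curve arrives at $x\neq o$ with unit tangent $v$, then $\sqrt{-2V(x)}\,v\in D^+u(x)$.
\item[$(c)$] If a geodesic is minimizing up to $x\ne o$, but not beyond $x$, then $x\in\Cut(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(a)$, mollify $w$ and integrate along curves. In $(b)$, the derivative of $u$ at $x$ in the direction $-v$ is $-\sqrt{-2V(x)}$. Hence some $p\in D^+u(x)$ satisfies $p\cdot v=\sqrt{-2V(x)}$, while $|p|^2\leqslant-2V(x)$ because $u$ is a subsolution. For $(c)$, a minimizing curve starting at $x$ could be joined to the given one. The result would be minimizing, hence a geodesic, hence the continuation of the given geodesic.
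\end{proof}

\section{From the cylinder to the torus}\label{s:channel}

Set $m=d-1$ and fix $\delta>0$. We give $\R\times\R^m$ the flat metric $dt^2+\delta^2|dy|^2$, and measure vectors and covectors on $\R\times\R^m$ in this metric.

\begin{definition}
A \emph{channel} consists of constants $R,C_*>0$ and a smooth function $N>0$ on $\R\times\R^m$ such that $N$ and all its derivatives decay faster than any power of $|t|$, uniformly in $y$. We use the following terms.
\begin{itemize}
\item The \emph{core} is the set $\{|y|\leqslant R\}$, and the \emph{length} of a curve is $\ell(\gamma)=\int\sqrt N\,|\dot\gamma|$.
\item A \emph{ray} to $X$ is a locally Lipschitz curve in the core that comes from $t=-\infty$ or from $t=+\infty$ and ends at $X$.
\item A \emph{subsolution} is a locally Lipschitz function $w$ with $|dw|^2\leqslant N$ a.e. and $|w|\leqslant C_*\sqrt N$.
\item A ray $\gamma$ to $X$ is \emph{calibrated} if $\ell(\gamma)=w(X)$ for some subsolution $w$.
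\end{itemize}
\end{definition}

\begin{lemma}\label{l:transfer}
Let a channel and numbers $\rho\in(0,1)$, $\theta>0$ be given. There are $V\in\VV$ and conformal embeddings $\iota_j:\{|y|<R+1\}\to\T^d\setminus\{o\}$, $j\geqslant0$, with the following properties.
\begin{itemize}
\item[$(a)$] We have $\ell_V(\iota_j\circ\gamma)=\rho^j\ell(\gamma)$ for all curves, $\rho^jw\leqslant u\circ\iota_j$ for all subsolutions, and $u(\iota_jX)\leqslant\rho^j\ell(\gamma)$ for all rays $\gamma$ to $X$. In particular, $\iota_j$ maps calibrated rays to minimizing curves issuing from $o$.
\item[$(b)$] Outside the images of the core, $u\leqslant\theta+\sup_{|y|>R}\frac12\int_\R\sqrt{N(t,y)}\,dt$.
\item[$(c)$] If $N(6-t,y)=N(t,y)$, then $u$ is even in the first coordinate $x_1$, and each $\iota_j$ maps $\{t=3\}$ into $\{x_1=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta'>0$. Choose a slowly varying $\chi\in C_c^\infty(\R^m;[0,1])$ equal to $1$ for $|y|\leqslant R+2$. Then choose $\widetilde\chi\in C^\infty_c(\R^m)$, equal to $1$ for $|y|\leqslant R+1$, such that
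\[
(\chi+C_*|d\chi|)^2\leqslant\widetilde\chi\leqslant1+\theta'.
\]
Let $\widetilde\chi$ be supported in $\{|y|<L\}$. For $|y|\leqslant L$ put
\[
J_j(t,y)=\big(t-3,\ \delta y+(3+\delta L+3\delta Lj)e_1\big)\in\R^d,\qquad \iota_j=J_j/|J_j|^2 .
\]
The $J_j$ are isometries onto disjoint cylinders contained in $\{|X|\geqslant3\}$. So the $\iota_j$ take values in the ball of radius $1/3$ about $o$, which we regard as a subset of $\T^d$.

Let $\widetilde N$ equal $\rho^{2j}(\widetilde\chi N)\circ J_j^{-1}$ on the $j$-th cylinder, and $0$ elsewhere. It is a Schwartz function on $\R^d$. Therefore $|x|^{-4}\widetilde N(x/|x|^2)$ defines a smooth function on $\T^d$, flat at $o$. Take a smooth function $0\leqslant g\leqslant\theta'$ on $\T^d$ whose zero set is the closed set $\{o\}\cup\bigcup_j\iota_j(\{|y|\leqslant R+1\})$, and define
\[
-2V(x)=|x|^{-4}\widetilde N(x/|x|^2)+g(x).
\]
Then $V\in\VV$.

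The inversion has conformal factor $|x|^{-2}$, which gives the identity for lengths. The image of a ray issues from $o$, which gives the upper bound for $u$. If $w$ is a subsolution, then $|d(\chi w)|^2\leqslant\widetilde\chi N$. Hence Lemma~\ref{l:basic}$(a)$ applies to $\rho^j(\chi w)\circ\iota_j^{-1}$, extended by zero. This proves $(a)$.

For $R<|y|\leqslant L$, the line $\R\times\{y\}$ is mapped to a circle through $o$, whose Jacobi length is at most $\sqrt{1+\theta'}\int\sqrt N\,dt+C\sqrt{\theta'}$. On this circle $u$ is at most half of that length. A point outside all the sets $\iota_j(\{|y|\leqslant L\})$ is joined to $o$, or to one of these circles, by a segment of bounded length on which $-2V=g$. So $(b)$ holds for small $\theta'$. For $(c)$, take $g$ even in $x_1$.
\end{proof}

\section{Fronts generated by a diffeomorphism}\label{s:fronts}

Let $\DD$ be the group of time-one maps of smooth, compactly supported, time-dependent vector fields on $\R^m$.

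\begin{definition}
A \emph{scheme} consists of $T\in\DD$, a compact set $P\subset\R^m$, a smooth compactly supported $1$-form $\alpha$, a function $\psi\in C_c^\infty(\R^m)$ and a number $\mu\in(0,1)$, such that:
\begin{itemize}
\item[(S1)] $\alpha$ is closed near $P\cup T(P)$, and $\alpha=d\psi+\mu\,T^*\alpha$ near $P$;
\item[(S2)] for some $k\geqslant1$, we have $\mu^k\|DT^k(y)\|^2<1$ whenever $y,Ty,\dots,T^{k-1}y\in P$.
\end{itemize}
\end{definition}

Given $\mu$, we fix a smooth function $h:\R\to\R$ with
\[
h'>0,\qquad h(t)=\mu^{-t}\quad(t\leqslant0),\qquad h'(t)=1\quad(t\geqslant1).
\]

Let $\omega=\omega_t\,dt+\omega_y\cdot dy$ be a $1$-form on $(-\infty,4]\times\R^m$ with $\omega_t>0$. Its \emph{lines} are the integral curves of the dual vector field. They are the graphs of the solutions of $\dot y=Y(t,y)$, where $Y=\delta^{-2}\omega_y/\omega_t$. Let $\gamma_y$ be the line through $(0,y)$, parametrized by $t$, and define $\tT$ by $\gamma_y(-1)=(-1,\tT y)$. For $N=|\omega|^2$, the length of $\gamma_y$ up to time $t$ is
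\[
\ell_y(t)=\int_{\gamma_y|(-\infty,t]}\omega .
\]
We also set $E=\{y:\tT^ky\in P\text{ for all }k\geqslant0\}$.

\begin{proposition}\label{p:front}
Let a scheme and $\eta>0$ be given. If $\delta$ is small enough, and then $\eps>0$ is small enough, there is a smooth form $\omega$ as above with the following properties.
\begin{itemize}
\item[$(a)$] $\omega=dh$ for large $|y|$; $\ \omega=dh+\eps\alpha$ for $t\geqslant0$; $\ \omega(t-1,y)=\mu\,\omega(t,y)$ for $t\leqslant0$.
\item[$(b)$] $\tT$ is $\eta$-close to $T$ in $C^1$ on the $1$-neighbourhood of $P$.
\item[$(c)$] For $y\in E$ we have $\ell_y(0)=1+\eps F(y)$, where $F$ is the unique bounded solution on $E$ of
\begin{equation}\label{e:F}
F(y)=\psi(y)+\mu\int_{[\tT y,\,Ty]}\alpha+\mu F(\tT y).
\end{equation}
\item[$(d)$] For each $y\in E$ there is a locally Lipschitz function $w$ on $(-\infty,4]\times\R^m$ such that
\[
|dw|\leqslant|\omega|\ \text{ a.e.},\qquad 0\leqslant w\leqslant2h,\qquad |w-h|\leqslant\tfrac12\ \text{ for }t\geqslant0 .
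\]
It is smooth near $\gamma_y$, and $w=\ell_y$ and $dw=\omega$ on $\gamma_y$.
\item[$(e)$] If $\alpha=0$, then $\ell_y(0)\leqslant1+\eps(1-\mu)^{-1}\max\psi$ for all $y\in\R^m$.
\end{itemize}
\end{proposition}

Since the kinetic energy is Euclidean, we can deflect rays only by gradient fields. The following lemma, in the spirit of \cite{AgC}, shows that these are enough.

\begin{lemma}\label{l:dense}
Every $T\in\DD$ is a limit in $C^1_{\rm loc}$ of finite compositions of time-one maps of fields $\nabla f$, with $f\in C_c^\infty(\R^m)$.
\end{lemma}

\begin{proof}
The set $\mathcal G$ of such limits is closed in $C^1_{\rm loc}$ and stable under composition. Let $\mathfrak g$ be the set of smooth compactly supported fields whose whole flow lies in $\mathcal G$. For such fields, the product formulas for the flow of a sum and of a bracket converge in $C^1$. So $\mathfrak g$ is a Lie algebra, and it contains
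\[
[\nabla f,\nabla g]+\nabla(\nabla f\cdot\nabla g)=2D^2g\,\nabla f\qquad(f,g\in C_c^\infty).
\]
Taking $g=y_j^2/4$ near the support of $f$, we get $(\partial_jf)e_j\in\mathfrak g$.

Let $Z$ be any smooth compactly supported field. On any ball containing its support, $Z$ agrees with a field $\sum_j(\partial_jf_j)e_j$, and the two flows agree on that ball. Hence $Z\in\mathfrak g$. For a time-dependent field, freeze time on short intervals.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:front}]
We may decrease $\eta$. We thus assume that $\alpha$ is closed on the $2\eta$-neighbourhood of $T(P)$. By compactness, we may also assume that (S2) holds, with a fixed number less than $1$ on the right, for every map satisfying $(b)$.

\smallskip\noindent
\emph{Step 1: a periodic medium.} By Lemma~\ref{l:dense} there is $g\in C_c^\infty((-1,0)\times\R^m)$ such that the flow of $\dot y=\nabla_yg$ from time $0$ to time $-1$ is $\eta/3$-close to $T$ in the sense of $(b)$. Extend $g$ with period $1$ to $t\leqslant0$, and by zero to $t\geqslant0$. Put
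\[
\phi(t,y)=h\big(t+\delta^2g(t,y)\big).
\]
For small $\delta$ we have $\partial_t\phi\geqslant ch$ for $t\leqslant4$, and $\phi\leqslant\frac32h$. The lines of $d\phi$ solve
\[
\dot y=\frac{\nabla_yg}{1+\delta^2\partial_tg}.
\]
For small $\delta$, the flow $T_0$ of this equation from time $0$ to time $-1$ is $\eta/2$-close to $T$. We now fix $\delta$. The constants below may depend on $\delta$, but not on $\eps$ or on $y\in E$.

For $t\in[-1,0]$, let $\pi(t,y)$ be the position at time $0$ of the line of $d\phi$ through $(t,y)$. Thus $\pi=y$ near $t=0$, and $T_0\circ\pi=y$ near $t=-1$.

\smallskip\noindent
\emph{Step 2: the delays.} Choose $\psi_0\in C_c^\infty(\R^m)$ such that
\[
\psi_0(y)=\psi(y)+\mu\int_{[T_0y,\,Ty]}\alpha\qquad\text{near }P,
\]
taking $\psi_0=\psi$ if $\alpha=0$. The differential of the integral is $T^*\alpha-T_0^*\alpha$. So (S1) gives $\alpha=d\psi_0+\mu T_0^*\alpha$ near $P$.

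Let $\zeta(t)$ be smooth and nonincreasing, equal to $1$ near $-1$ and to $0$ near $0$. On $[-1,0]\times\R^m$ define
\[
\beta=(1-\zeta)\,\pi^*\alpha+\zeta\mu\,(T_0\circ\pi)^*\alpha-\zeta'\,(\psi_0\circ\pi)\,dt .
\]
Then $\beta=\alpha$ near $t=0$ and $\beta=\mu\alpha$ near $t=-1$. So $\beta$ extends smoothly by setting $\beta(t-1,y)=\mu\beta(t,y)$ for $t\leqslant0$, and $\beta=\alpha$ for $t\geqslant0$. Near $\pi^{-1}(P)$ we have
\begin{equation}\label{e:beta}
\beta=\pi^*\alpha-d(\zeta\,\psi_0\circ\pi).
\end{equation}
Consequently $\beta$ is closed on a neighbourhood of fixed radius of the set
\[
\mathcal P=([0,4]\times P)\cup\bigcup_{k\geqslant0}\big(\pi^{-1}(P)-(k,0)\big).
\]

We set $\omega=d\phi+\eps\beta$. For small $\eps$, we have $\omega_t\geqslant ch$, and $(a)$ and $(b)$ hold. The field $Y$ is periodic for $t\leqslant0$ and bounded in $C^2$ uniformly in $\eps$. If $y\in E$, then $\gamma_y$ stays within distance $C\eps$ of $\mathcal P$.

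We have $\ell_y(0)=1+\eps\int\beta$, the integral being taken along $\gamma_y$ up to time $0$. Let $y\in P$. The arc $\gamma_y|_{[-1,0]}$ is homotopic, with fixed ends and within the region where $\beta$ is closed, to the segment $\{-1\}\times[\tT y,T_0y]$ followed by a line of $d\phi$. By \eqref{e:beta}, the integral of $\beta$ over this arc is
\[
\mu\int_{[\tT y,\,T_0y]}\alpha+\psi_0(y)=\psi(y)+\mu\int_{[\tT y,\,Ty]}\alpha .
\]
Summing over the periods gives $(c)$. If $\alpha=0$, then $\beta=-\zeta'(\psi\circ\pi)\,dt$ on the first period, and $(e)$ follows in the same way.

\smallskip\noindent
\emph{Step 3: a subsolution near one line.} Fix a point of $E$, and write its line as $(t,y(t))$. Let $M(s,t)$ be the linearized flow of $Y$ along this line, from time $t$ to time $s$. Condition (S2) for $\tT$ yields
\begin{equation}\label{e:bunch}
h(s)\|M(s,t)\|^2\leqslant Ch(t)e^{-c(t-s)}\qquad(s\leqslant t\leqslant4).
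\end{equation}
Writing $v=y'-y(t)$ and using the Euclidean norm on $\R^m$, define
\[
W(t,y')=\int_{-\infty}^th(s)\,|M(s,t)v|^2\,ds .
\]
By \eqref{e:bunch}, $W$ is smooth, and for $|v|\leqslant1$ we have
\[
ch|v|^2\leqslant W\leqslant Ch|v|^2,\qquad |dW|\leqslant Ch|v| .
\]
Now $\partial_tM(s,t)=-M(s,t)D_yY(t,y(t))$, and $Y(t,y')-Y(t,y(t))-D_yY(t,y(t))v=O(|v|^2)$. Therefore
\[
(\partial_t+Y\cdot\nabla)W\geqslant h\,\big(|v|^2-C|v|^3\big).
\]
It follows that there are $r,\kappa>0$, independent of $\eps$, such that on the tube $\{|v|\leqslant r\}$
\begin{equation}\label{e:sub}
|\omega-\kappa\,dW|^2=|\omega|^2-2\kappa\,\omega_t\,(\partial_t+Y\cdot\nabla)W+\kappa^2|dW|^2\leqslant|\omega|^2 .
\end{equation}

\smallskip\noindent
\emph{Step 4: gluing.} For small $r$ and $\eps$, the form $\beta$ is closed on the tube, which is simply connected. Let $b$ be its primitive there that tends to $0$ as $t\to-\infty$. There is $C_0$ such that $|b|<C_0\phi$ on the tube and $|\beta|\leqslant C_0|d\phi|$ everywhere. Put
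\[
w_0=(1-C_0\eps)\phi,\qquad w_1=\phi+\eps b-\kappa W .
\]
Then $|dw_0|\leqslant|\omega|$ everywhere, and $|dw_1|\leqslant|\omega|$ on the tube by \eqref{e:sub}. On the line itself, $w_1$ equals the length, $w_1>w_0$ and $dw_1=\omega$. On the boundary of the tube,
\[
w_1\leqslant(1+C_0\eps-c\kappa r^2)\,\phi<w_0
\]
when $\eps$ is small. Let $w=\max\{w_0,w_1\}$ on the tube and $w=w_0$ elsewhere. Since $|w-\phi|\leqslant C_0\eps\phi$, this function satisfies $(d)$.
\end{proof}

We now let two fronts collide. Take two schemes, labelled $-$ and $+$, with the same $\alpha$ and $\mu$. Apply Proposition~\ref{p:front} to both with the same $\delta$ and $\eps$, and set
\begin{equation}\label{e:N}
N(t,y)=|\omega^-(t,y)|^2\quad(t\leqslant4),\qquad N(t,y)=|\omega^+(6-t,y)|^2\quad(t\geqslant2).
\end{equation}
Both expressions equal $1+\eps^2|\alpha|^2$ for $2\leqslant t\leqslant4$. Choose $R$ such that $P^\pm\subset\{|y|<R\}$ and $\omega^\pm=dh$ for $|y|\geqslant R$. Choose $C_*$ such that $2h\leqslant C_*|\omega^\pm|$. This defines a channel. Within its core, we call the lines of $\omega^-$ \emph{left rays}, and the images of the lines of $\omega^+$ under $t\mapsto6-t$ \emph{right rays}.

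\begin{corollary}\label{c:collision}
Let $V$ and $\iota_j$ be obtained from this channel by Lemma~\ref{l:transfer}.
\begin{itemize}
\item[$(a)$] Suppose that the left ray of a point of $E^-$ and the right ray of a point of $E^+$ reach the same point $X\in[2,4]\times\R^m$ with the same length. Then both are calibrated rays to $X$.
\item[$(b)$] Let $y\in E^-\cap E^+$ satisfy $\alpha(y)=0$, and let $X=\big(3+\frac\eps2(F^+(y)-F^-(y)),\,y\big)$. Then $\iota_jX\in\Crit(u)\cap\Sing(u)$, and
\[
u(\iota_jX)=\rho^j\Big(h(3)+\frac\eps2\big(F^-(y)+F^+(y)\big)\Big).
\]
\end{itemize}
\end{corollary}

\begin{proof}
Let $w^-$ and $w^+$ be given by Proposition~\ref{p:front}$(d)$, the second one composed with $t\mapsto6-t$. Since $h(4)-h(2)=2$, we have $w^-<w^+$ at $t=2$ and $w^+<w^-$ at $t=4$. Let $w$ equal $w^-$ for $t\leqslant2$, $\min\{w^-,w^+\}$ for $2\leqslant t\leqslant4$, and $w^+$ for $t\geqslant4$. It is a subsolution, and $w(X)$ is the common length. This proves $(a)$.

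In $(b)$, both rays are parallel to the $t$-axis for $2\leqslant t\leqslant 4$. Their lengths at $(3+s,y)$ are $h(3)+s+\eps F^-(y)$ and $h(3)-s+\eps F^+(y)$, and $|\eps F^\pm|\leqslant1/2$ by Proposition~\ref{p:front}$(d)$. So $(a)$ applies at $X$. By Lemma~\ref{l:basic}$(b)$, the convex set $D^+u(\iota_jX)$ contains two opposite nonzero vectors.
\end{proof}

\section{Failure of the Morse-Sard property}\label{s:sard}

\begin{theorem}\label{t:sard}
For every $d\geqslant4$ there is $V\in\VV$ such that $u(\Crit(u))=[\min u,\max u]$.
\end{theorem}

In this section and the next we use affine horseshoes with the parameters
\[
q=65,\qquad\Lambda=8q,\qquad\mu=q^{-3},\qquad\text{so that}\quad\mu\Lambda^2<1 .
\]
Let $1\leqslant l<m$, write $y=(\xi,z)\in\R^l\times\R^{m-l}$, and put $I=[-1,1]^{m-l}$. Let $c_i$ be the centres of the $q^l$ cubes of side $1/q$ that tile $[-\frac12,\frac12]^l$. Choose points $z_i$ and $\nu\in(0,1)$ such that the sets $z_i+\nu I$ are disjoint and contained in $\inte I$. Define
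\begin{equation}\label{e:boxes}
Q_i=c_i+\Lambda^{-1}[-2,2]^l,\qquad B_i=Q_i\times I,\qquad A_i(\xi,z)=\big(\Lambda(\xi-c_i),\,z_i+\nu z\big).
\end{equation}
The boxes $B_i$ are disjoint, and so are their images $A_i(B_i)=[-2,2]^l\times(z_i+\nu I)$.

We recall the disc theorem \cite[Chapter~8, \S3]{Hi}. If $m\geqslant2$, then orientation preserving embeddings of finitely many disjoint smooth closed balls of $\R^m$, with disjoint images, have a common extension in $\DD$. In particular, some $T\in\DD$ equals $A_i$ near $B_i$ for every $i$.

\begin{proof}[Proof of Theorem~\ref{t:sard}]
Here $m\geqslant3$. We use two schemes with $\alpha=0$, in which $T^\pm$ is a horseshoe as above and $P^\pm$ is the union of its boxes.
\begin{itemize}
\item For the first, $l=2$ and $\xi=(y_1,y_2)$. The boxes are $B_i^-$ with $0\leqslant i<q^2$. We take $\psi^-=i$ near $B_i^-$, and $\psi^-\leqslant q^2-1$ everywhere.
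\item For the second, $l=1$ and $\xi=y_3$. The boxes are $B_j^+$ with $0\leqslant j<q$. We take $\psi^+=q^2j$ near $B_j^+$, and $\psi^+\leqslant q^2(q-1)$ everywhere.
\end{itemize}
Conditions (S1) and (S2) hold, the latter with $k=1$. Take $\eta\leqslant1$ so small that the $z$-component of $\tT^\pm$ lies in $I$ on the corresponding boxes, and form the channel \eqref{e:N}.

We claim that for any sequences of indices $(i_k)$ and $(j_k)$ there is $y$ such that
\begin{equation}\label{e:itin}
(\tT^-)^ky\in B^-_{i_k},\qquad(\tT^+)^ky\in B^+_{j_k}\qquad(k\geqslant0).
\end{equation}
Consider the compact convex set of pairs of sequences $a_k^-\in B_{i_k}^-$, $a_k^+\in B_{j_k}^+$, where $a_0^-=a_0^+$ and this point has all coordinates beyond the third equal to zero. On $B_i^-$ write $\tT^-=A_i+(f,f')$, and let $a_k^-=(\xi^k,z^k)$. The equation $a^-_{k+1}=\tT^-a^-_k$ reads
\[
\xi^k=c_{i_k}+\Lambda^{-1}\big(\xi^{k+1}-f(a^-_k)\big),\qquad z^{k+1}=z_{i_k}+\nu z^k+f'(a^-_k).
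\]
The right-hand sides lie in $Q_{i_k}$ and in $I$, respectively. Write the equations for $a^+$ in the same way. At the common initial point, the first system prescribes only the first two coordinates, and the second system only the third. So the right-hand sides define a continuous map of our set into itself, for the product topology. The Schauder-Tychonoff theorem gives a fixed point, which proves the claim.

If $y$ satisfies \eqref{e:itin}, then $y\in E^-\cap E^+$, and \eqref{e:F} gives
\[
F^-(y)+F^+(y)=\sum_{k\geqslant0}q^{-3k}\,(i_k+q^2j_k).
\]
The numbers $i_k+q^2j_k$ are arbitrary digits in base $q^3$, so these sums fill $[0,q^3]$. Put $b=h(3)+\eps q^3/2$, and apply Lemma~\ref{l:transfer} with $\rho=h(3)/b$ and $\theta=b-h(3)$. By Corollary~\ref{c:collision}$(b)$, the critical values contain
\[
\bigcup_{j\geqslant0}\rho^j[h(3),b]=(0,b].
\]
The minimum value $0$ is critical as well.

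It remains to show that $u\leqslant b$. Put $M^\pm=(1-\mu)^{-1}\max\psi^\pm$, so that $M^-+M^+=q^3$. Let $s=\eps(M^+-M^-)/2$, which we may assume lies in $(-1,1)$. By Proposition~\ref{p:front}$(e)$, every point of the core with $t\leqslant3+s$ is reached by a left ray of length at most $h(3)+s+\eps M^-=b$. Likewise, every point of the core with $t\geqslant3+s$ is reached by a right ray of length at most $b$. Hence $u\leqslant b$ on the images of the core. Elsewhere $u\leqslant\theta+h(3)=b$, by Lemma~\ref{l:transfer}$(b)$.
\end{proof}

\section{Recurrence outside the critical set}\label{s:conley}

The failure of \eqref{R} does not by itself produce recurrence. We obtain recurrence from a connected set of critical points along which $u$ varies, and this is the purpose of the form $\alpha$ in the definition of a scheme.

\begin{theorem}\label{t:conley}
For every $d\geqslant5$ there is $V\in\VV$ with the following properties.
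\begin{itemize}
\item[$(a)$] The solution $u$ is nonconstant on a compact connected subset of $\Crit(u)\cap\Sing(u)$.
\item[$(b)$] The flow $\Xx_u$ has chain recurrent points that are not critical.
\item[$(c)$] There is a Lipschitz curve $\Xx$ whose defect tends to $0$, and such that
\[
\limsup_{t\to\infty}\dist(\Xx(t),\Crit(u))>0 .
\]
\end{itemize}
\end{theorem}

Here $m\geqslant4$. We use \eqref{e:boxes} with $l=3$ and $1\leqslant i\leqslant q^3$, and we put $Q=[-1,1]^3$. Let $O=O_3\times I$, where $O_3\subset\R^3$ is the U-shaped block
\[
O_3=\big\{\xi\in[-3,3]\times[-3,5]\times[-3,3]~:~|\xi_1|\geqslant\tfrac34\ \text{ or }\ \xi_2\geqslant3\big\}.
\]
The cubes $Q_i$ lie between the two arms of $O_3$. We string them together by disjoint smooth arcs $\sigma_0,\dots,\sigma_{q^3}\subset Q$ that meet $O_3\cup\bigcup Q_i$ only at their ends. The arc $\sigma_i$ goes from $c_i+2e_1/\Lambda$ to $c_{i+1}-2e_1/\Lambda$, except that $\sigma_0$ starts at $-\frac34e_1$ and $\sigma_{q^3}$ ends at $\frac34e_1$. Define the caps
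\[
Q_i^\pm=\{\xi\in Q_i:\pm\Lambda(\xi-c_i)_1\geqslant\tfrac78\},\qquad Q_0^+=[-1,-\tfrac34]\,e_1,\qquad Q^-_{q^3+1}=[\tfrac34,1]\,e_1 .
\]
The \emph{links} $L_i=Q_i^+\cup\sigma_i\cup Q_{i+1}^-$, $0\leqslant i\leqslant q^3$, are disjoint path connected compact subsets of $Q$.

\begin{lemma}\label{l:necklace}
After decreasing $\nu$, there is $T\in\DD$ with the following properties: $T=A_i$ near $B_i$; near $O$, the map $T$ is an affine contraction; and $T$ maps $O$ and all the sets $L_i\times I$ into $\inte O$.
\end{lemma}

\begin{proof}
The block $O$ lies in a smooth ball disjoint from the boxes. By the disc theorem there is $T_1\in\DD$ that equals $A_i$ near $B_i$, and that equals, near $O$, a homothety of small ratio centred at $(4e_2,0)\in\inte O$. The set $K=T_1(O)\cup\bigcup T_1(B_i)$ is a disjoint union of tame balls, so $\R^m\setminus K$ is simply connected. From the explicit form of $K$, the set $(\inte O)\setminus K$ is connected.

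The disjoint arcs $T_1(\sigma_i\times\{0\})$ meet $K$ only at their ends, and these ends lie in $\inte O$. Keeping short end pieces fixed, we can therefore deform the arcs into $\inte O$ by a homotopy in $\R^m\setminus K$. Since $m\geqslant4$, a generic such homotopy is an isotopy of disjoint embedded arcs. The isotopy extension theorem \cite[Chapter~8, \S1]{Hi} gives $G\in\DD$, equal to the identity near $K$, with $GT_1(\sigma_i\times\{0\})\subset\inte O$.

Let $G'\in\DD$ equal $(\xi,z)\mapsto(\xi,\nu'z)$ on a large ball, and set $T=GT_1G'$. For small $\nu'$ we have $T(\sigma_i\times I)\subset\inte O$. Near $B_i$, the map $T$ is given by \eqref{e:boxes} with $\nu\nu'$ in place of $\nu$, so it sends $Q_i^\pm\times I$ into $\inte O$. The assertions about $O$ hold by construction.
\end{proof}

Let $\vartheta=\vartheta(\xi_1)$ be smooth, equal to $0$ for $\xi_1\leqslant-\frac12$ and to $1$ for $\xi_1\geqslant\frac12$, with $\vartheta'>0$ in between. Multiplying $d\vartheta$ by a cutoff function, we obtain a compactly supported form $\alpha$ such that
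\[
\alpha=d\vartheta\quad\text{near }O,\qquad\alpha=0\quad\text{near }[-2,2]^3\times I .
\]
Set $P=O\cup\bigcup B_i\cup\bigcup(L_i\times I)$, and choose $\psi\in C_c^\infty(\R^m)$ with
\[
\psi=\begin{cases}
\mu\,(i-1)&\text{near }B_i,\\
\mu\,(i-\vartheta\circ T)&\text{near }L_i\times I,\\
\vartheta-\mu\,\vartheta\circ T&\text{near }O .
\end{cases}
\]
These formulas are compatible. Indeed, for $1\leqslant i\leqslant q^3$ we have $\vartheta\circ T=1$ near $Q_i^+\times I$ and $\vartheta\circ T=0$ near $Q_i^-\times I$. Also $\vartheta=0$ near $Q_0^+\times I$, and $\vartheta=1=\mu q^3$ near $Q^-_{q^3+1}\times I$.

On each of the three kinds of piece, (S1) is immediate. An orbit in $P$ either stays in the boxes, or stays there for a while, makes at most one further step, and then remains in $O$. Hence $\|DT^k\|\leqslant C\Lambda^k$ along such orbits, and (S2) holds for large $k$. So we have a scheme. We apply Proposition~\ref{p:front} with $\eta\leqslant1/8$ so small that $O$ contains the $\eta$-neighbourhoods of $T(O)$ and of all the $T(L_i\times I)$, and $I$ contains those of all the $z_i+\nu I$.

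\begin{lemma}\label{l:continuum}
We have $O\subset E$, and $F=\vartheta$ on $O$. Moreover, $E$ contains a compact connected set $\Gamma\subset Q\times\{0\}$ that contains both points $(\pm e_1,0)$.
\end{lemma}

\begin{proof}
The map $\tT$ sends $O$ and the sets $L_i\times I$ into $O$, so all of them lie in $E$. The function $\vartheta$ solves \eqref{e:F} on the forward invariant set $O$. Hence it equals $F$ there.

Call \emph{plate} the graph of a $1$-Lipschitz map $g:Q\to I$. Let $E_k=\{y:\tT^jy\in P\text{ for }0\leqslant j<k\}$. We claim that every plate contains a path in $E_k$ from its point over $-e_1$ to its point over $e_1$. This is trivial for $k=0$. Assume it for $k$, and fix $g$.

On $B_i$ write $\tT=A_i+(f,f')$. By the contraction principle, the equation
\[
S_i(\xi)=c_i+\Lambda^{-1}\big(\xi-f(S_i(\xi),g(S_i(\xi)))\big)
\]
defines a $2/\Lambda$-Lipschitz map $S_i:Q\to Q_i$, and $S_i(\pm e_1)\in Q_i^\pm$. We have
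\[
\tT\big(S_i(\xi),g(S_i(\xi))\big)=(\xi,g_i(\xi)),
\]
where $g_i:Q\to I$ has Lipschitz constant at most $2(\nu+2\eta)/\Lambda\leqslant1$. Apply the induction hypothesis to the plate of $g_i$, and pull the resulting path back by $\tT$. We get a path in the plate of $g$, contained in $E_{k+1}$, from a point over $Q_i^-$ to a point over $Q_i^+$. We join these $q^3$ paths to one another, and to the points over $\pm e_1$, by lifting paths in the links. This proves the claim.

Now take $g=0$, and let $\Gamma$ be a Hausdorff limit of the corresponding paths as $k\to\infty$. The sets $E_k$ are closed and decrease to $E$, so $\Gamma\subset E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conley}]
Form the channel \eqref{e:N} with $\omega^+=\omega^-$ given by the above scheme. It is symmetric about $t=3$. Apply Lemma~\ref{l:transfer} with any $\rho$ and $\theta$, and write $\iota=\iota_0$ and $v=u\circ\iota$.

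\smallskip\noindent
$(a)$: The sets $O^\pm=O\cap\{\pm\xi_1\geqslant\frac12\}$ are connected. So $\Gamma'=O^-\cup\Gamma\cup O^+$ is a compact connected subset of $E$, and $\alpha=0$ on it. By Corollary~\ref{c:collision}$(b)$, the set $\mathcal K=\iota(\{3\}\times\Gamma')$ lies in $\Crit(u)\cap\Sing(u)$. Moreover, $v(3,\cdot)$ equals $h(3)$ on $O^-$ and $h(3)+\eps$ on $O^+$.

\smallskip\noindent
$(b)$: Let $O^0=O\cap\{|\xi_1|<\frac12\}$. For $y\in O^0$ and $t\geqslant0$, only the coordinate $\xi_1$ of $y$ varies along $\gamma_y$, according to $\dot\xi_1=\eps\delta^{-2}\vartheta'(\xi_1)/h'(t)$. These lines stay over $O^0$ and cover $\{3\}\times O^0$. Each of them meets its mirror image at $t=3$ with the same length. By Corollary~\ref{c:collision}$(a)$ and Lemma~\ref{l:basic}$(b)$, both covectors $\pm dt+\eps\,d\vartheta$ belong to $D^+v$ there. Hence
\[
\eps\,d\vartheta\in D^+v(3,y)\qquad(y\in O^0).
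\]

Take a maximal segment of $\{3\}\times O^0$ parallel to the $\xi_1$-axis. Its image under $\iota$ is an arc with both ends in $\mathcal K$. Since $\iota$ is conformal, $\eps\,d\vartheta$ corresponds to a smooth field $p(x)\in D^+u(x)$ tangent to this arc, which vanishes only at the ends. A solution of $\dot x=p(x)$ on the arc is a nonconstant complete trajectory of $\Xx_u$ that tends to $\mathcal K$ in both time directions. None of its points is critical, because critical points are equilibria. All of them are chain recurrent, because one can travel between any two points of the connected set of equilibria $\mathcal K$ by arbitrarily small jumps.

\smallskip\noindent
$(c)$: Let $\Sigma=\{x_1=0\}$, which contains $\mathcal K$ and the arc above. Let $y\in\Gamma'$, and let $w$ be given by Proposition~\ref{p:front}$(d)$. By the proof of Corollary~\ref{c:collision} and Lemma~\ref{l:transfer}$(a)$, the function $w(3,\cdot)$ touches $v(3,\cdot)$ from below at $y$, where its differential vanishes. So at points of $\mathcal K$ all elements of $D^+u$ are orthogonal to $\Sigma$. Since $u$ is even in $x_1$, the vector $p_0(x)$ is tangent to $\Sigma$ for $x\in\Sigma$. By upper semi-continuity, $p_0(x)\to0$ as $x\in\Sigma$ approaches $\mathcal K$.

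The $1/k$-neighbourhood $U_k$ of $\mathcal K$ in $\Sigma$ is open and connected. At stage $k=1,2,\dots$, let $\Xx$ follow the trajectory found in $(b)$, from a point of $U_k$ near its initial end to a point of $U_k$ near its final end. Then let $\Xx$ return inside $U_k$, with speed at most $1/k$, to the starting point of stage $k+1$. During stage $k$ the defect is at most $1/k+\sup_{U_k}|p_0|$, which tends to $0$. Yet $\Xx$ passes through the midpoint of the arc at arbitrarily large times.
\end{proof}

\begin{remark}
Part $(b)$ shows that \eqref{R} cannot be dropped from the description of the chain recurrent set in \cite{CCC}. Part $(c)$ shows the same for Proposition~\ref{p:attr}$(b)$.
\end{remark}

\section{Non-rectifiability of the cut locus}\label{s:cut}

The singular set of a semiconcave function is countably $(d-1)$-rectifiable \cite{CS}. The cut locus lies between $\Sing(u)$ and its closure, and it is also invariant under the flow \cite{CCHW}. It can nevertheless be much larger than $\Sing(u)$.

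\begin{theorem}\label{t:cut}
For every $d\geqslant2$ there is $V\in\VV$ such that $\Cut(u)$ is not $\sigma$-finite for $\HH^{d-1}$. In particular, it is not countably $(d-1)$-rectifiable.
\end{theorem}

We first work in the $(t,\xi)$-plane, with the length element $e^t(1-b)\sqrt{dt^2+d\xi^2}$. Fix a smooth function $0\leqslant b_0\leqslant\frac12$, supported in the unit disc, with $b_0(0)>0$. A \emph{lens} is a function $b_0((\cdot-X_*)/r)$, and its \emph{disc} is the closed disc of centre $X_*$ and radius $r$. For the moment $b$ is a finite sum of lenses whose discs are disjoint and contained in $(-\infty,-2)\times(0,1)$.

In this planar setting, a ray is any curve coming from $t=-\infty$. Define
\[
G(t,\xi)=\inf\big\{\ell(\gamma):\gamma\text{ is a ray to }(t,\xi)\text{ that meets a disc}\big\}-e^t .
\]
This function is continuous, or identically $+\infty$ if there are no discs. A ray to $(t,\xi)$ that meets no disc has length at least $e^t$. Call $\xi$ \emph{free} if the line $\R\times\{\xi\}$ meets no disc. In that case $G(\cdot,\xi)$ is nonincreasing, and the line is a shortest ray to $(t,\xi)$ exactly when $G(t,\xi)\geqslant0$.

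Let $J\subset[0,1]$ be a nondegenerate closed interval, and let $s\in(0,1]$. We call $(J,s)$ \emph{safe} if all points of $J$ are free and $G(s,\cdot)>0$ on $J$. A safe pair remains safe if we shrink $J$ or decrease $s$.

\begin{lemma}\label{l:lens}
Let $(J_0,s_0),\dots,(J_k,s_k)$ be safe pairs with disjoint intervals. Let $\xi_*$ be the midpoint of $J_0$, and let $s'>s_0$. Add to $b$ the lens of centre $(t_*,\xi_*)$ and radius $r$. If $r$ is small enough, and then $t_*$ is negative enough, the following holds. The pairs $(J_i,s_i)$ with $i\geqslant1$ remain safe, and there is a safe pair $(J',s_0)$ with $J'\subset J_0$ and $G(s',\cdot)<0$ on $J'$.
\end{lemma}

\begin{proof}
Let $\Delta=|J_0|/2$, and let $Z$ be the union of the point $(s_0,\max J_0)$ and the sets $\{s_i\}\times J_i$, $i\geqslant1$. Before the lens is added, $G\geqslant\eta$ on $Z$ for some $\eta>0$. We take the new disc to the left of all the old ones, and show first that $G$ stays positive on $Z$.

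Only rays to $(s,\xi)\in Z$ that meet the new disc need to be considered. Such a ray has length at least $e^{t_*-r}$ before its first visit to that disc. Let $\gamma'$ be its part after the last visit. If $\gamma'$ meets an old disc, attach to $\gamma'$ a half-line parallel to the $t$-axis. The old bound on $G$ then gives
\[
\ell(\gamma')\geqslant e^s+\eta-e^{t_*+r}.
\]
If $\gamma'$ meets no old disc, its length is the Euclidean length of its image under $(t,\xi)\mapsto e^{t+i\xi}$. Thus
\[
\ell(\gamma')\geqslant e^s-e^{t_*+r}\cos(\Delta-r).
\]
For small $r$ we have $e^{-r}>e^r\cos(\Delta-r)$. So, for $t_*$ negative enough, $G>0$ on $Z$.

Next, follow the line $\xi=\xi_*$ up to $t=t_*+r$, go straight to $(t_*+1,\xi_*+2r)$, and continue parallel to the $t$-axis. The lens saves at least $cre^{t_*}$, and the slanted piece costs at most $Cr^2e^{t_*}$. Hence $G(s_0,\xi_*+2r)<0$ for small $r$. The largest zero $a$ of $G(s_0,\cdot)$ in $J_0$ therefore satisfies $\xi_*+2r<a<\max J_0$. In particular, $a$ is free.

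We claim that $G(s',a)<0$. Rays that meet a disc have length bounded below, so $G(t,a)>0$ for very negative $t$. Let $t_0\leqslant s_0$ be the smallest zero of $G(\cdot,a)$. Take a geodesic ball of small radius $\varrho$ about $X=(t_0,a)$ that meets no disc. Every competitor for $G(X)$ crosses its boundary after meeting a disc. So the boundary contains a point $X'=(t',\xi')$ with
\[
G(X')+e^{t'}+\varrho=e^{t_0}.
\]
By the minimality of $t_0$, this is not the boundary point with $\xi'=a$ and $t'<t_0$. Hence the radius from $X'$ to $X$, followed by the segment from $X$ to $(s',a)$, has a corner and can be shortened. This proves the claim.

Any short closed interval $J'$ to the right of $a$, and close enough to $a$, now has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cut}]
We build a tree of pairs, starting with $b=0$ and the pair $([0,1],1)$ in generation $0$. Given a pair $(J,s)$ of generation $k$, choose four disjoint subintervals of $J$, and assign to them the times
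\[
s,\quad s,\quad s-2^{-k-1},\quad s-2^{-k-1}.
\]
Do this for all pairs of generation $k$. Then apply Lemma~\ref{l:lens} in turn to each new pair $(J_0,s_0)$, with $s'=s_0+2^{-k}$, keeping the other new pairs safe, and replace $J_0$ by $J'$. The result is generation $k+1$.

At each step we also take $t_*\leqslant-1/r$, and at least $2$ less than its previous value. The sum $b$ of all the lenses is then smooth, and its derivatives of order $j$ are $O(|t|^j)$. Let $v(t,\xi)$ be the infimum of the lengths of rays to $(t,\xi)$ for this $b$. By dominated convergence, $v$ is the decreasing limit of the corresponding functions at the finite stages.

Fix $\tau\in(0,1]$. The pairs of generation $k$ with time $2^{-k}\lceil2^k\tau\rceil$ form a full binary subtree. Each of its branches determines a point $\xi$, and distinct branches give distinct points. We thus obtain an uncountable set $\Xi_\tau\subset[0,1]$. Every $\xi\in\Xi_\tau$ is free at all stages, and by construction
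\begin{equation}\label{e:cut}
v(\tau,\xi)=e^\tau,\qquad v(t,\xi)<e^t\quad\text{for all }t>\tau .
\end{equation}

Let $n(t)>0$ be smooth, equal to $e^t$ for $t\leqslant3$ and to $e^{-t}$ for large $t$. Consider the channel with
\[
\delta=1,\qquad R=C_*=2,\qquad \sqrt{N(t,y)}=n(t)\big(1-b(t,y_1)\big).
\]
The function $w=\min\{v(t,y_1),(e^3-e^t)^+\}$ is a subsolution, and it equals $v$ for $t\leqslant2$. Let $\xi\in\Xi_\tau$, and let $y'\in\R^{d-2}$ satisfy $|y'|\leqslant1$. By \eqref{e:cut}, the line $y=(\xi,y')$ is a calibrated ray up to $t=\tau$.

For $\tau<t<2$, \eqref{e:cut} gives a planar ray to $(t,\xi)$ of length less than $e^t$. It stays in $\{t<3\}$, because $e^3/2>e^2$. Projecting it onto the strip $0\leqslant\xi\leqslant1$ does not increase its length. With $y'$ held fixed, it becomes a ray in the core that is shorter than the line.

Apply Lemma~\ref{l:transfer} to this channel. The image of the line under $\iota_0$ is a geodesic that is minimizing up to $t=\tau$ and not beyond. By Lemma~\ref{l:basic}$(c)$,
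\[
\iota_0(\tau,\xi,y')\in\Cut(u)\qquad\big(0<\tau\leqslant1,\ \ \xi\in\Xi_\tau,\ \ |y'|\leqslant1\big).
\]
So the projection $(t,y_1,y')\mapsto(t,y')$, restricted to $\iota_0^{-1}(\Cut(u))$, has uncountable fibres over a subset of $\R^{d-1}$ of positive measure. By Eilenberg's inequality \cite[2.10.25]{Fed}, a set that is $\sigma$-finite for $\HH^{d-1}$ has countable fibres almost everywhere. Since $\iota_0$ is a diffeomorphism onto its image, the conclusion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AgC} A.~Agrachev, M.~Caponigro, Controllability on the group of diffeomorphisms, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 2503--2509.

\bibitem{AC} P.~Albano, P.~Cannarsa, Propagation of singularities for solutions of nonlinear first order partial differential equations, \emph{Arch. Ration. Mech. Anal.} 162 (2002), 1--23.

\bibitem{ACCM} P.~Albano, P.~Cannarsa, W.~Cheng, C.~Mendico, Long-time behavior of generalized gradient flows of solutions to Hamilton-Jacobi equations, arXiv:2410.20943.

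\bibitem{ACNS} P.~Albano, P.~Cannarsa, K.~T.~Nguyen, C.~Sinestrari, Singular gradient flow of the distance function and homotopy equivalence, \emph{Math. Ann.} 356 (2013), 23--43.

\bibitem{BHS} M.~Bena\"im, J.~Hofbauer, S.~Sorin, Stochastic approximations and differential inclusions, \emph{SIAM J. Control Optim.} 44 (2005), 328--348.

\bibitem{CCC} P.~Cannarsa, Q.~Chen, W.~Cheng, Dynamic and asymptotic behavior of singularities of certain weak KAM solutions on the torus, \emph{J. Differential Equations} 267 (2019), 2448--2470.

\bibitem{CCF} P.~Cannarsa, W.~Cheng, A.~Fathi, Singularities of solutions of time dependent Hamilton-Jacobi equations. Applications to Riemannian geometry, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 133 (2021), 327--366.

\bibitem{CCHW} P.~Cannarsa, W.~Cheng, J.~Hong, K.~Wang, Variational construction of singular characteristics and propagation of singularities, arXiv:2409.00961.

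\bibitem{CCHWei} P.~Cannarsa, W.~Cheng, J.~Hong, W.~Wei, On the cut locus of Hamilton-Jacobi equations I: structure and propagation via the touching approach, arXiv:2609.02879.

\bibitem{CS} P.~Cannarsa, C.~Sinestrari, \emph{Semiconcave Functions, Hamilton-Jacobi Equations, and Optimal Control}, Birkh\"auser, Boston, 2004.

\bibitem{CH} W.~Cheng, J.~Hong, Recent progress in generalized Hamiltonian gradient flow: Singularities, arXiv:2605.04658.

\bibitem{FFR} A.~Fathi, A.~Figalli, L.~Rifford, On the Hausdorff dimension of the Mather quotient, \emph{Comm. Pure Appl. Math.} 62 (2009), 445--500.

\bibitem{FS} A.~Fathi, A.~Siconolfi, PDE aspects of Aubry-Mather theory for quasiconvex Hamiltonians, \emph{Calc. Var. Partial Differential Equations} 22 (2005), 185--228.

\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, New York, 1969.

\bibitem{Fe} S.~Ferry, When $\epsilon$-boundaries are manifolds, \emph{Fund. Math.} 90 (1976), 199--210.

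\bibitem{GS} H.~Gluck, D.~Singer, Scattering of geodesic fields, I, \emph{Ann. of Math.} 108 (1978), 347--372.

\bibitem{Gr} E.~L.~Grinberg, On the smoothness hypothesis in Sard's theorem, \emph{Amer. Math. Monthly} 92 (1985), 733--734.

\bibitem{Hi} M.~W.~Hirsch, \emph{Differential Topology}, Springer, New York, 1976.

\bibitem{IS} J.~Itoh, S.~V.~Sabau, Riemannian and Finslerian spheres with fractal cut loci, \emph{Differential Geom. Appl.} 49 (2016), 43--64.

\bibitem{IT} J.~Itoh, M.~Tanaka, The Lipschitz continuity of the distance function to the cut locus, \emph{Trans. Amer. Math. Soc.} 353 (2001), 21--40.

\bibitem{LN} Y.~Y.~Li, L.~Nirenberg, The distance function to the boundary, Finsler geometry, and the singular set of viscosity solutions of some Hamilton-Jacobi equations, \emph{Comm. Pure Appl. Math.} 58 (2005), 85--146.

\bibitem{R04} L.~Rifford, A Morse-Sard theorem for the distance function on Riemannian manifolds, \emph{Manuscripta Math.} 113 (2004), 251--265.

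\bibitem{R08} L.~Rifford, On viscosity solutions of certain Hamilton-Jacobi equations: regularity results and generalized Sard's theorems, \emph{Comm. Partial Differential Equations} 33 (2008), 517--559.

\bibitem{So} A.~Sorrentino, On the total disconnectedness of the quotient Aubry set, \emph{Ergodic Theory Dynam. Systems} 28 (2008), 267--290.

\bibitem{Wh} H.~Whitney, A function not constant on a connected set of critical points, \emph{Duke Math. J.} 1 (1935), 514--517.

\end{thebibliography}

\begin{table}[h]
\caption{Notation}
\begin{tabularx}{\textwidth}{p{0.26\textwidth}X}
\toprule
$\VV$ & smooth potentials that vanish at $o$ and are negative elsewhere\\
$\Xx_u$ & the generalized gradient flow of $u$\\
$\ell_V$, $\ell$ & Jacobi length on the torus, length in a channel\\
$\iota_j$ & the conformal embeddings of a channel in the torus\\
$\DD$ & time-one maps of compactly supported isotopies of $\R^m$, $m=d-1$\\
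$(T,P,\alpha,\psi,\mu)$ & a scheme\\
$\tT$, $E$, $F$ & the period map, the set of points whose orbit stays in $P$, and the total delay\\
$\HH^{d-1}$ & the $(d-1)$-dimensional Hausdorff measure\\
\bottomrule
\end{tabularx}
\end{table}

\end{document}
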